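# On quark mass thresholds in the running $\alpha_s$ to all orders for many light flavours

Claude

*Autonomous unpublished manuscript*

**Abstract**

The matching condition which makes the step approximation to the QCD $\beta$-function exact up to power corrections is known through four loops. Its part containing the highest power of the number $n_l$ of light flavours is calculated here in closed form at every loop order, including the non-Abelian terms. The formula reproduces the known coefficients. It gives the new five- and six-loop terms $-0.018622\,n_l^3(\alpha_s/\pi)^5$ and $-0.006890\,n_l^4(\alpha_s/\pi)^6$ of $\alpha_s^{(n_l)}/\alpha_s^{(n_l+1)}$, and fixes the best matching point to all orders in the same limit. The resulting series is shown to diverge factorially, with an infrared renormalon corresponding to $\Lambda^2/m^2$.

&nbsp;

This note concerns the accuracy with which $\alpha_s$ can be carried across the threshold of a quark of mass $m$ by changing the number of massless flavours at a point $\mu=\kappa m$. Chýla [1] examined this step approximation at leading order in a momentum subtraction (MOM) scheme. He found an error of about 2% in $\alpha_s(M_Z)$ for $\kappa=1$ and of about 0.1% for $\kappa=\sqrt5$. I shall treat the problem beyond any fixed order, for two reasons.

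The first is the state of the fixed order calculations. Mass dependent running has been worked out at two loops [2] and, by asymptotic expansions, at three [3]. The $\overline{\rm MS}$ matching condition is known at two [4], three [5] and four loops [6,7,8]. Its five-loop calculation was still a future project in May 2026 [9], and a study of October 2026 estimates the five-loop coefficient by Padé approximants [10].

The second is that no finite number of coefficients can tell whether the error of the matching can be reduced indefinitely. That depends on the behaviour of the series at large orders.

Below I determine exactly, at every order, the term with the highest power of $n_l$. I first state the result, then derive it and finally discuss its consequences. The lower powers of $n_l$ at five loops and beyond are not calculated.

It is enough to work in the $\overline{\rm MS}$ scheme. At one loop the heavy quark contributes
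$$8T_F\int_0^1dx\,y\ln\frac{\mu^2}{m^2+yQ^2},\qquad y\equiv x(1-x),$$
to $4\pi/\alpha_s^{\rm MOM}(Q)$. The asymptotes at small and large $Q$ are $\frac43T_F\ln(\mu^2/m^2)$ and $\frac43T_F[\ln(\mu^2/Q^2)+\frac53]$. They meet at the known value $\kappa=e^{5/6}\doteq2.30$ [11], which the $\sqrt5$ of [1] approximates. The constant $\frac53$ accompanies every massless flavour and disappears on conversion to $\overline{\rm MS}$. At higher orders too, MOM couplings on the two sides of the threshold are related by massless conversions and the $\overline{\rm MS}$ matching condition [3].

Consider therefore $n_l$ massless quarks and one quark of $\overline{\rm MS}$ mass $m=m(\mu)$, for a simple gauge group with colour factors $C_F,C_A,T_F$. Put
$$a=\frac{\alpha_s^{(n_l+1)}(\mu)}{4\pi},\quad a'=\frac{\alpha_s^{(n_l)}(\mu)}{4\pi},\quad L=\ln\frac{\mu^2}{m^2},\quad b=-\frac43T_Fn_l,\quad \lambda=ba,$$
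and define
$$G(t)=\frac{\Gamma(4+2t)}{6\,\Gamma(1-t)\Gamma^3(2+t)},\qquad V(t)=2C_F\,\frac{3+2t}{2+t}\,G(t),\tag{1}$$
$$U(t)=\frac{G(t)}{2+t}\left[C_F(3+2t)(1+2t)(1-t)+C_A\frac{20+43t+32t^2+14t^3+4t^4}{4(1+t)}\right],\tag{2}$$
$$B(v)=\frac{e^{5v/3}}{(1+v)G(v)}\left[C_F\frac{(2+v)(3-2v)}{2}-C_A\frac{v(1-v)(5+4v)}{16(1+v)}\right].\tag{3}$$
The main result is that, at fixed $\lambda$ and $L$,
$$\boxed{\begin{aligned}\frac1{a'}-\frac1a=\frac43T_FL+\frac{8T_F}{3b}\bigg\{&U(0)+\Big(L-\frac1\lambda\Big)\int_0^\lambda U(t)\,dt+\int_0^\lambda\frac{V(t)-V(0)}{t}\,dt\\&-\int_0^\infty dv\,e^{-v/\lambda}\,\frac{e^{vL}B(v)-B(0)}{v}\bigg\}+O\Big(\frac1{n_l^2}\Big).\end{aligned}}\tag{4}$$
This is an identity between power series in $\lambda$, the last integral standing for the rule $v^k\to k!\,\lambda^{k+1}$. It gives the exact coefficient of $n_l^{k-1}a^k$, which arises at $k+1$ loops, for every $k\ge1$.

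*The first step of the derivation identifies the diagrams.* I use the background field method [12] in $d=4-2\epsilon$ Euclidean dimensions, with the gauge action $F^2/4g_0^2$, where $F^2=F_{\mu\nu}F_{\mu\nu}$. The bare difference $1/g_0'^2-1/g_0^2$ is the coefficient of $F^2/4$ in the hard part of the one-particle irreducible effective action. The hard part is obtained by expanding the integrands in the background and in its momenta [5]. Diagrams without a heavy quark then have no scale and vanish. All integrals are defined by analytic continuation, so integrations by parts produce no boundary terms. I use the measure $\int_k=\int d^dk/\pi^{d/2}$ and write $g_0^2/(4\pi)^{d/2}=e^{\gamma_E\epsilon}a_0$.

Take a diagram with $N\ge2$ loops, $r$ of them quark loops, and shrink each quark loop to a point. An irreducible graph with $N-r\ge1$ loops remains. At least one quark loop is heavy, so the highest power of $n_l$ is $n_l^{N-2}$. It comes from a single ring of gluon lines through one heavy and $N-2$ light quark loops. The background may be attached anywhere on this ring, including the gluon lines and the light loops.

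To extract $F^2$ it suffices to take a constant field along one colour generator. On a state of charge $q$ the covariant momenta satisfy $[P_\mu,P_\nu]=qf_{\mu\nu}$, where $f=iF$ and ${\rm tr}f^2=F^2$. In the adjoint representation $\sum q^2=C_A$. The gluon kinetic operator is
$$K_{\mu\nu}=\Delta_{\mu\nu}-P_\mu P_\nu,\qquad \Delta=P^2+2qf,\qquad \Delta_{\mu\nu}P_\nu=P_\mu P^2 .$$
Let $T_F\Pi$ be the one-loop polarization operator of the heavy quark in this background. A bar will denote the same quantity at $m=0$.

A constant field solves the classical equations and, by reflection symmetry, induces no current. Gauge invariance therefore makes $K$, $\Pi$ and $\bar\Pi$ transverse to $P$ on both sides. The gauge parameter drops out, and the ring with $n$ light loops equals
$$\tfrac12\,g_0^2T_F\,(-g_0^2T_Fn_l)^n\,{\rm Tr}\big[\Pi\Delta^{-1}(\bar\Pi\Delta^{-1})^n\big].\tag{5}$$

*The second step reduces this trace to three scalar functions.* I represent an operator by its symbol, the Fourier transform of its kernel with the Schwinger phase removed. Left and right multiplication by $P_\mu$ act on symbols as $k_\mu\pm\frac q2f_{\mu\nu}\partial/\partial k_\nu$. The trace of a product of two operators, per unit volume, is the integral of the product of their symbols. Schwinger's heat kernel [13] reads
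$$e^{-sP^2}\to e^{-sk^2}\Big[1-\tfrac14s^2q^2F^2+\tfrac13s^3q^2\,k\cdot f^2k+\dots\Big].\tag{6}$$
With $z=k^2$ it follows that, for any function $\phi$,
$$\phi(\Delta)\to\phi(z)+2qf\phi'+q^2\Big[\big(2f^2-\tfrac14F^2\big)\phi''-\tfrac13\,k\cdot f^2k\,\phi'''\Big]+\dots\tag{7}$$

Put $\hat p=\gamma\cdot p$, $\Sigma=\frac12\gamma_\mu\gamma_\nu f_{\mu\nu}$, $\Sigma_p=\frac12\{\hat p,\Sigma\}$ and $D=p^2+m^2$. The quark propagator $(m-i\hat P)(P^2+q\Sigma+m^2)^{-1}$ has the familiar expansion [14]
$$S(p)=\frac{m-i\hat p}{D}-q\,\frac{m\Sigma-i\Sigma_p}{D^2}+2q^2\left[\frac{(m-i\hat p)\,p\cdot f^2p}{D^4}+\frac{i\gamma\cdot f^2p}{D^3}\right]+\dots\tag{8}$$
The omitted terms of order $F^2$ contain antisymmetrized products of at least three $\gamma$-matrices and do not contribute to the trace needed below.

The symbol of $\Pi_{\mu\nu}$ is $-\int_p{\rm tr}[\gamma_\mu S(p_1)\gamma_\nu S(p_2)]$, with momenta $p_1-p_2=k$ and charges $q_1-q_2=q$. With $T_F$ factored out, the colour sum replaces $q_1^2$ and $q_2^2$ by $C_F$, and $q_1q_2$ by $C_F-C_A/2$. I shall use the abbreviations
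$$\theta_{\mu\nu}=\delta_{\mu\nu}-\frac{k_\mu k_\nu}z,\qquad I_j=\frac{\Gamma(\epsilon+j)}{(m^2+yz)^{\epsilon+j}},\qquad\langle\cdots\rangle=\int_0^1dx\,(\cdots).$$

At zero field $\Pi=z\theta A(z)$, with $A=8\langle yI_0\rangle$. At first order (8) gives
$$\Pi^{(1)}_{\mu\nu}=4q\int_p\frac{(m^2+p_1\cdot p_2)f_{\mu\nu}+p_{1\mu}(fp_2)_\nu-p_{1\nu}(fp_2)_\mu}{D_1^2D_2}=2q\big\langle(I_0-yzI_1)f-yzI_1\,\theta f\theta\big\rangle_{\mu\nu}.\tag{9}$$
The first order part of the operator $KA(\Delta)$ is $q[(\frac32A+zA')f+zA'\theta f\theta]$. Integrating $\frac{d}{dx}[(1-2x)yI_0]$ over $x$ shows that $z\langle y(1-4y)I_1\rangle=\langle(1-6y)I_0\rangle$. Hence
$$X\equiv\Pi-KA(\Delta)\to q\,\chi(z)\,\theta f\theta+O(F^2),\qquad\chi=-2\langle(1-6y)I_0\rangle .\tag{10}$$
The terms proportional to $f$ alone have cancelled, as transversality requires.

At second order only the trace $\Pi^{(2)}_{\mu\mu}=F^2W(z)$ is needed, summed over colours and averaged over directions ($f^2\to F^2/d$). The necessary identities are
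$$\gamma_\mu\Sigma\gamma_\mu=(d-4)\Sigma,\qquad\gamma_\mu\Sigma_p\gamma_\mu=(6-d)\Sigma_p,$$
$${\rm tr}\,\Sigma^2=2F^2,\qquad{\rm tr}\,\Sigma_{p_1}\Sigma_{p_2}=2F^2p_1\cdot p_2-4p_1\cdot f^2p_2 .$$
They lead to
$$\begin{aligned}W={}&-\frac{16C_Fm^2}{d}\int_p\frac{d\,p_1^2-(d-2)p_1\cdot p_2}{D_1^4D_2}-(2C_F-C_A)\int_p\frac{(d-4)m^2+\frac{(d-2)(d-6)}{d}\,p_1\cdot p_2}{D_1^2D_2^2}\\
={}&-\frac{4C_Fm^2}{3d}\Big\langle d(1-3y)I_2+\big[d-2-2(d-3)y\big]yzI_3\Big\rangle\\
&-(2C_F-C_A)\Big\langle(d-4)m^2yI_2+\frac{(d-2)(d-6)}{d}\,y\Big(\frac d2I_1-yzI_2\Big)\Big\rangle .\end{aligned}\tag{11}$$

Define $w(z)$ by writing the $F^2$ term of ${\rm Tr}[\phi(\Delta)\Pi]$ as $F^2\int_k\phi\,w/z$. Since ${\rm tr}(f\theta f\theta)$ averages to $\frac{d-2}{d}F^2$, eqs. (7), (9) and (11) give
$$\int_k\frac{\phi\,w}{z}=\int_k\bigg\{\phi W+4C_A\phi'\Big\langle I_0-\frac{2(d-1)}dyzI_1\Big\rangle+C_A(d-1)zA\Big[\Big(\frac2d-\frac14\Big)\phi''-\frac{z\phi'''}{3d}\Big]\bigg\}.\tag{12}$$

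The corresponding trace with $K$ is the vector trace of $\Delta\phi(\Delta)$ minus the scalar trace of $P^2\phi(P^2)$. By (6) its $F^2$ term is $\frac{25-d}{12}C_AF^2\int_k(z\phi)''$, that is
$${\rm Tr}[\phi(\Delta)K]\Big|_{F^2}=\rho_KF^2\int_k\frac\phi z,\qquad\rho_K=-\frac{C_A}{12}\,\epsilon(1-\epsilon)(21+2\epsilon).\tag{13}$$

Now insert $\bar\Pi=K\bar A(\Delta)+\bar X$ into (5). The projector $K\Delta^{-1}$ commutes with $\Delta$ and acts as unity on $\Pi$ and $\bar X$. In the terms containing $\bar X$, split $\Pi$ in the same way. Terms with a single $\bar X$ and no $X$ are evaluated by cyclicity and (12), (13). In terms with two factors $X$ or $\bar X$ the ordering matters only at $O(F^3)$. The $F^2$ term of the trace in (5) is thus
$$F^2\int_k\frac1{z^2}\bigg\{w\bar A^n+nA\bar A^{n-1}(\bar w-\rho_K\bar A)+C_A\frac{d-2}{d}\Big[n\chi\bar\chi\bar A^{n-1}+\binom n2A\bar\chi^2\bar A^{n-2}\Big]\bigg\}.\tag{14}$$

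*The third step is the integration over $z$.* All barred functions are proportional to $z^{-\epsilon}$. Therefore (14) involves only the Mellin transform $\mathcal M[h]=\int_0^\infty dz\,z^{-1-v}h(z)$ at $v=(n+1)\epsilon$. Put
$$u=v+\epsilon,\qquad\sigma=1+v-\epsilon,\qquad J(s)=\langle y^s\rangle=\frac{\Gamma^2(1+s)}{\Gamma(2+2s)} .$$
Every term is covered by
$$\mathcal M\big[m^{2(i-j)}z^j\langle y^rI_i\rangle\big]=m^{-2u}\,\Gamma(j-v)\,\Gamma(u+i-j)\,J(v+r-j).\tag{15}$$
Let $\mathcal N=m^{-2u}\Gamma(-v)\Gamma(u)J(v)$. Using $J(s+1)/J(s)=(s+1)/(4s+6)$, and taking $\phi=z^{-\sigma}$ in (12), one finds
$$\mathcal M[A]=\frac{4(1+v)}{3+2v}\,\mathcal N,\qquad\mathcal M[\chi]=\frac{v}{2(1+v)}\,\mathcal M[A],\tag{16}$$
$$\begin{aligned}\frac{\mathcal M[w]}{\mathcal N}={}&\frac{4C_Fu}{3d}\big[4(d-1)+(d+2)v-2(d-1)v^2\big]+(2C_F-C_A)\,v\Big[\frac{(d-2)(d-6)}d\sigma-2\epsilon u\Big]\\&-4C_A\sigma\Big[1+\frac{2(d-1)}dv\Big]+C_A\frac{1+v}{3+2v}\,\frac{(d-1)\sigma(\sigma+1)(32-3d+4\sigma)}{3d}.\end{aligned}$$
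Collecting the terms, the ratio $\rho(v)=\mathcal M[w]/\mathcal M[A]$ is
$$\begin{aligned}\rho(v)={}&C_F\frac{(3+2v)(1-v)\big[2\epsilon(3-2\epsilon)+(3+8\epsilon-8\epsilon^2)v+(3-2\epsilon)v^2\big]}{3(2-\epsilon)(1+v)}\\&-C_A\frac{(3+2v)\big[2(1-\epsilon)(2-\epsilon)+(9-11\epsilon+3\epsilon^2)v+(5-6\epsilon+2\epsilon^2)v^2\big]}{2(2-\epsilon)(1+v)}\\&+C_A\frac{(3-2\epsilon)\,\sigma(\sigma+1)(12+\epsilon+2v)}{12(2-\epsilon)} .\end{aligned}\tag{17}$$

The massless functions need no separate calculation. At $m=0$ one has $z^j\langle y^rI_j\rangle=\Gamma(j+\epsilon)J(r-j-\epsilon)z^{-\epsilon}$. This is (15) at $v=-\epsilon$, with $m^{-2u}\Gamma(u)$ replaced by $z^{-\epsilon}$. The terms with an explicit $m^2$ carry a factor $u$ and vanish at this point. Integration by parts in (12) produces the same factors as before, with $\sigma=1-2\epsilon$. Consequently
$$\bar A=\frac{4R\,e^{-\gamma_E\epsilon}}{3\epsilon}z^{-\epsilon},\qquad\bar\chi=-\frac{\epsilon}{2(1-\epsilon)}\bar A,\qquad\bar w=\rho(-\epsilon)\bar A,\tag{18}$$
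where
$$R=6e^{\gamma_E\epsilon}\Gamma(1+\epsilon)J(1-\epsilon)=1+\tfrac53\epsilon+\dots,$$
$$\rho(-\epsilon)=\frac{\epsilon(3-2\epsilon)(1-2\epsilon)}{2-\epsilon}\Big[C_F(1+\epsilon)-C_A\frac{2+\epsilon}3\Big].$$

Substituting (16)–(18) and $n=v/\epsilon-1$ turns (14) into $F^2(z^\epsilon\bar A)^n\mathcal M[A]\,Y/\Gamma(2-\epsilon)$, with
$$\begin{aligned}Y(\epsilon,v)=\rho(v)+\frac{v-\epsilon}{2-\epsilon}\bigg\{&C_F(3-2\epsilon)(1+\epsilon)(1-2\epsilon)\\&+C_A\Big[\frac{18-7\epsilon+15\epsilon^2-14\epsilon^3}{12}-\frac{v}{4(1+v)}+\frac{v-2\epsilon}{8(1-\epsilon)}\Big]\bigg\}.\end{aligned}\tag{19}$$

I now add the one-loop term $T_FA(0)$ and sum over $j=n+1$, in units where $\mu=1$. Inside the rings one may set $m_0=m$ and $1/a_0=1/a+b/\epsilon$, because the corrections are suppressed by $1/n_l$. With $\eta=\lambda/(\epsilon+\lambda)$ the bare matching condition is
$$\frac1{a_0'}-\frac1{a_0}=\frac43T_Fe^{\gamma_E\epsilon}\Gamma(\epsilon)\,m_0^{-2\epsilon}-\frac{8T_F}{3b}\sum_{j\ge1}\eta^j\,\frac{\epsilon\,\Phi(\epsilon,v)}{v(v+\epsilon)}\bigg|_{v=j\epsilon}+O\Big(\frac1{n_l^2}\Big),\tag{20}$$
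$$\Phi(\epsilon,v)=6\,e^{2\gamma_E\epsilon+uL}\,R^{\,v/\epsilon-1}\,\frac{\Gamma(1-v)\Gamma(1+u)J(1+v)}{\Gamma(2-\epsilon)}\,Y(\epsilon,v).$$
The function $\Phi$ is analytic near $\epsilon=v=0$. Put $E=e^{\epsilon(\gamma_E+L)}\Gamma(1+\epsilon)$. Evaluating (19) at $v=-\epsilon$, at $v=0$ and at $\epsilon=0$ produces the functions (1)–(3):
$$\Phi(\epsilon,-\epsilon)=-\epsilon U(-\epsilon),\qquad\Phi(\epsilon,0)=\epsilon E\,[V(-\epsilon)-U(-\epsilon)],\qquad\Phi(0,v)=v\,e^{vL}B(v).\tag{21}$$

*The last step is the renormalization,* for which I adapt the summation method of [15,16]. Write
$$\frac{\Phi(\epsilon,v)}{v(v+\epsilon)}=\frac{\Phi(\epsilon,0)}{\epsilon v}-\frac{\Phi(\epsilon,-\epsilon)}{\epsilon(v+\epsilon)}+\Psi(\epsilon,v).$$
Here $\Psi$ is a second divided difference of $\Phi$, hence analytic, and $\Psi(0,v)=[e^{vL}B(v)-B(0)]/v$. The first two terms are summed by
$$\sum_{j\ge1}\frac{\eta^j}j=\ell\equiv\ln\Big(1+\frac\lambda\epsilon\Big),\qquad\sum_{j\ge1}\frac{\eta^j}{j+1}=\Big(1+\frac\epsilon\lambda\Big)\ell-1 .$$
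For the third, $\sum_jj^k\eta^j$ is a polynomial of degree $k+1$ in $\eta/(1-\eta)=\lambda/\epsilon$, with leading coefficient $k!$. Order by order in $\lambda$, therefore,
$$\mathcal S\equiv\epsilon\sum_{j\ge1}\eta^j\,\Psi(\epsilon,j\epsilon)=\int_0^\infty dv\,e^{-v/\lambda}\,\Psi(0,v)+O(\epsilon).\tag{22}$$

Counting quark loops as before shows that the counterterms have the form
$$\frac1{a_0}=\frac1a+\frac{\beta_0}\epsilon+Z(\lambda_f)+O\Big(\frac1{n_l}\Big),\qquad m_0=m\Big[1+\frac{Z_m(\lambda)}b+O\Big(\frac1{n_l^2}\Big)\Big].$$
Here $\beta_0=\frac{11}3C_A-\frac43T_F(n_l+1)$ and $\lambda_f=-\frac43T_F(n_l+1)a$, while $Z$ and $Z_m$ contain only poles in $\epsilon$. The same formula with one flavour less, and with $\lambda'=ba'$, holds for $a_0'$. The $O(1/n_l)$ remainders of the two theories differ only at $O(1/n_l^2)$.

At lowest order (20) gives $1/a'-1/a=\frac43T_F(E-1)/\epsilon$, so that
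$$\lambda_f-\lambda'=\frac{4T_F}{3b}\,\lambda\Big[\lambda\frac{E-1}\epsilon-1\Big]+O\Big(\frac1{n_l^2}\Big).$$
Expanding $Z(\lambda_f)-Z(\lambda')$ and using (21), I obtain, up to $O(1/n_l^2)$,
$$\frac1{a'}-\frac1a=\frac43T_F\frac{E-1}\epsilon+\frac{8T_F}{3b}\Big\{H_1\Big[\lambda\frac{E-1}\epsilon-1\Big]-EH_2+U(-\epsilon)-\mathcal S\Big\},\tag{23}$$
$$H_1=\frac{\epsilon\,U(-\epsilon)\,\ell}{\lambda}+\frac\lambda2Z'(\lambda),\qquad H_2=V(-\epsilon)\,\ell+Z_m(\lambda).$$

The left side of (23) is finite for every $L$. Suppose $H_1$ or $H_2$ had poles in $\epsilon$. The $L$-dependence of the bracket enters the possibly singular terms only through $E$, so both $\lambda H_1/\epsilon-H_2$ and $(1+\lambda/\epsilon)H_1$ can have at most a simple pole, with equal residues. For $(1+\lambda/\epsilon)H_1$ this is seen most directly by differentiating (23) with respect to $L$, which shows that $\lambda H_1-\epsilon H_2$ is finite. Since
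$$H_1\Big[\lambda\frac{E-1}\epsilon-1\Big]-EH_2=\frac{E-1}{\epsilon}\,(\lambda H_1-\epsilon H_2)-(H_1+H_2),$$
the sum $H_1+H_2$ is finite as well.

The mass counterterm at this order is known [15,16]: it is minus the pole part of $V(-\epsilon)\ell$, which corresponds to $d\ln m/d\ln\mu^2=-aV(\lambda)$. Thus $H_2$ is finite, and then so is $H_1$. This fixes $Z$.

For any analytic $h$, the $\epsilon^0$ term of $h(-\epsilon)\ell$ is $-\int_0^\lambda[h(t)-h(0)]\,dt/t$. As $\epsilon\to0$ one therefore has
$$H_1\to\frac1\lambda\int_0^\lambda U(t)\,dt,\qquad H_2\to-\int_0^\lambda\frac{V(t)-V(0)}t\,dt,\qquad\frac{E-1}\epsilon\to L .$$
Inserting these limits and (22) into (23) proves (4).

The counterterm $Z$ was an output of the calculation and provides a test to all orders. Its simple pole gives
$$\frac{d(1/a)}{d\ln\mu^2}=\beta_0+2\int_0^\lambda U(t)\,dt+O\Big(\frac1{n_l}\Big).$$
This is the large-$n_f$ QCD $\beta$-function which Gracey [17] obtained by critical point methods, including the quartic polynomial in (2). The known function $V$ has likewise emerged by itself in (21).

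I turn to the consequences. Let $U_k,V_k,B_k$ be the Taylor coefficients of (1)–(3). At $\mu=m$ the curly bracket in (4) is $\sum_{k\ge1}c_k\lambda^k$, with
$$c_k=-\frac{U_k}{k+1}+\frac{V_k}k-(k-1)!\,B_k .\tag{24}$$
In the customary form of the matching condition this means
$$\frac{\alpha_s^{(n_l)}(m)}{\alpha_s^{(n_l+1)}(m)}=1+\sum_{k\ge1}d_{k+1}\Big(\frac{\alpha_s^{(n_l+1)}(m)}\pi\Big)^{k+1},\qquad d_{k+1}=-\frac{T_F}6\,c_k\Big(-\frac{T_Fn_l}3\Big)^{k-1}+O(n_l^{k-2}).\tag{25}$$
The coefficients follow from the expansion
$$G(t)=\frac{(1+2t/3)(1+2t)}{(1+t)^2}\big(1-2\zeta_3t^3+3\zeta_4t^4-6\zeta_5t^5+\dots\big).$$
At five loops, for instance,
$$U_4=C_F\Big(\frac{251}{96}-\frac{11}2\zeta_3+\frac92\zeta_4\Big)+C_A\Big(-\frac{151}{64}-\frac{79}{12}\zeta_3+\frac{15}2\zeta_4\Big),$$
$$V_4=C_F\Big(-\frac{65}{16}-5\zeta_3+9\zeta_4\Big),\qquad B_4=C_F\Big(\frac{9941}{648}-\zeta_3-9\zeta_4\Big)+C_A\Big(\frac{124}{81}-\frac58\zeta_3\Big).$$
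The first five $c_k$ are listed in the table.

| loops | $k$ | coefficient of $C_F$ in $c_k$ | coefficient of $C_A$ in $c_k$ |
|---|---|---|---|
| 2 | 1 | $\frac{13}{8}$ | $-\frac43$ |
| 3 | 2 | $-\frac{41}{9}$ | $-\frac1{144}$ |
| 4 | 3 | $\frac{31147}{1728}-\frac{53}4\zeta_3$ | $\frac{841}{1152}+\frac54\zeta_3$ |
| 5 | 4 | $-\frac{808573}{8640}+\frac{117}{20}\zeta_3+\frac{1107}{20}\zeta_4$ | $-\frac{75283}{8640}+\frac{76}{15}\zeta_3-\frac32\zeta_4$ |
| 6 | 5 | $\frac{39209603}{51840}-\frac{14393}{72}\zeta_3-\frac{287}8\zeta_4-\frac{4341}{10}\zeta_5$ | $\frac{159643}{2304}-\frac{2645}{144}\zeta_3-\frac{1159}{48}\zeta_4+\frac52\zeta_5$ |

Several conclusions follow.

- **The known orders are reproduced.** The first two rows give $d_2=T_F(\frac29C_A-\frac{13}{48}C_F)$ and the term $-T_F^2n_l(\frac1{2592}C_A+\frac{41}{162}C_F)$ of $d_3$, as in [8]. For SU(3) the third row gives $(-\frac{271883}{4478976}+\frac{167}{5184}\zeta_3)n_l^2$, and (4) supplies the logarithms $(\frac{6865}{186624}L-\frac{77}{20736}L^2+\frac1{324}L^3)n_l^2$. Both agree with the four-loop calculation [6]. None of these numbers entered the derivation.

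- **All further rows are new.** For SU(3),
$$d_5=\Big(-\frac{3911839}{67184640}+\frac{23}{2592}\zeta_3+\frac{77}{2880}\zeta_4\Big)n_l^3+O(n_l^2)\doteq-0.018622\,n_l^3+O(n_l^2),\tag{26}$$
and $d_6\doteq-0.006890\,n_l^4+O(n_l^3)$.

- **The best matching point is fixed.** A coupling kept continuous at $\mu=\kappa m$ satisfies the matching condition precisely when the right side of (4) vanishes there. Then $L=O(1/n_l)$, so $L$ may be set to zero in the curly bracket, and
$$\ln\kappa=-\frac1b\sum_{k\ge1}c_k\lambda^k+O\Big(\frac1{n_l^2}\Big).\tag{27}$$
For SU(3), with $\hat a=\alpha_s(m)/\pi$ and the highest power of $n_l$ kept at each order,
$$\ln\kappa\doteq0.4583\,\hat a-0.2540\,n_l\hat a^2-0.0659\,n_l^2\hat a^3-0.0559\,n_l^3\hat a^4-0.0207\,n_l^4\hat a^5+\dots$$

- **The series diverges.** By (3), $B$ is meromorphic, and its only poles with $|v|<2$ have the principal parts
$$\frac{3C_Fe^{5/3}}{10(1-v)},\qquad e^{-5/3}\left[\frac{3C_A}{4(1+v)^2}+\frac{15C_F+\frac78C_A}{1+v}\right].$$
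The next poles, at $v=\pm2$, are at most double, and $U_k,V_k$ grow at most geometrically. Hence
$$c_k=-(k-1)!\left\{\frac3{10}e^{5/3}C_F+(-1)^ke^{-5/3}\Big[15C_F+\frac{6k+13}8C_A\Big]+O(k2^{-k})\right\}.\tag{28}$$
The series (27) has zero radius of convergence.

- **The leading ambiguity is quadratic in $\Lambda/m$.** There is no pole at $v=\frac12$. If (4) is continued to $\lambda>0$, the pole at $v=1$ lies on the integration path and gives an imaginary part $\pm\pi\delta$, with
$$\delta=\frac{4C_FT_F}{5b}\,e^{5/3}\,\frac{\Lambda^2}{m^2},\qquad\Lambda^2=\mu^2e^{-1/\lambda}.\tag{29}$$
The $C_A$ terms cancel in this residue. As a model estimate only, one may replace $b$ by the full three-flavour value 9 and take $\Lambda/m_c=\frac14$. Then $\delta\approx0.02$, a relative effect of about $2\cdot10^{-4}$ on $\alpha_s(M_Z)$.

- **The Higgs–gluon coupling follows to all orders.** The low energy theorem $C_1=\frac12\partial_L\ln(a'/a)$ [5] gives
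$$C_1=-\frac23T_Fa'\bigg\{1+\frac2b\Big[\int_0^\lambda U(t)\,dt-\int_0^\infty dv\,e^{-v/\lambda+vL}B(v)\Big]+O\Big(\frac1{n_l^2}\Big)\bigg\}.$$
For SU(3) and $L=0$ the curly bracket contains the known five-loop term $-0.034339\,n_l^3\hat a^4$, quoted in [10], and the new six-loop term $-0.07636\,n_l^4\hat a^5$.

The closest all-order calculations of which I know concern colourless external fields: heavy quark current correlators at small momentum [18] and the decay $H\to\gamma\gamma$ [19]. When such fields couple to the heavy loop alone, only the $C_F$ part of the first term in (14) is present. The matching of $\alpha_s$ also needs the diagrams in which the background couples to the gluon chain and to the light loops within it. These are of the same order in $n_l$, and they are the source of (29), because the $C_F$ part of (17) vanishes at $v=1$. Their ultraviolet poles are contained in the result of [17], but their finite, mass dependent parts are not.

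In summary, the leading order analysis of [1] has been extended to all loop orders for the highest power of $n_l$, beyond the four loops previously available. Eq. (4) gives the matching condition, (27) the best matching point and (28) the large order behaviour. For $n_l=3,4,5$ the lower powers of $n_l$ are not small at four loops, so (26) should not be read as an approximation to the whole of $d_5$. It is an exact part of $d_5$, which can constrain estimates such as those of [10] and which a complete five-loop calculation must reproduce.
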